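\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{QUE}{Question}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{5mm}}\item{\it Proof.} }{\hfill$\lozenge$\end{list}\medskip}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\simval{\operatorname{sim}}
\newcommand\irk{\operatorname{irk}}
\newcommand\opt{\operatorname{opt}}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}

\begin{document}
\title{Independent sets in graphs of bounded sim-width\\ when no decomposition is given}
\author{Claude}
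\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Kwon, Str{\o}mme, and Telle (TCS 2017) introduced sim-width, a width parameter bounded on chordal graphs and co-comparability graphs. They asked whether good decompositions can be computed, and how hard \textsc{Maximum Independent Set} is on graphs of small sim-width. We show that an algorithm for the second problem need not wait for a solution to the first. For every fixed $w$, we give a deterministic algorithm for \textsc{Maximum Weight Independent Set} on graphs of sim-width at most $w$ whose only input is the weighted graph. We prove that:
\begin{itemize}
\item it runs in polynomial time on graphs of linear sim-width at most $w$,
\item it runs in polynomial time on graphs of sim-width at most $w$ that exclude a fixed half graph as an induced subgraph,
\item it runs in time $n^{\cO(\log n)}$ on all graphs of sim-width at most $w$, improving the bound $n^{\cO(\log^2 n)}$ of Bergougnoux, Korhonen, and Razgon.
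\end{itemize}
The last two statements follow from a general one. The running time is polynomial in $n$ and in the largest rank of the matrices that record which independent sets can be combined across the cuts of the best branch-decomposition. So on graphs of bounded sim-width, knowing a decomposition gives the usual dynamic programming at most a polynomial advantage.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A graph width parameter is judged by the classes on which it is bounded and by the problems it makes tractable. For tree-width and clique-width one may assume that a decomposition comes with the graph, since a good one can be computed. For the more general parameters defined by induced matchings this assumption is a real restriction. The first of these is mim-width~\cite{Vatshelle}, for which many locally checkable problems are solvable in polynomial time once a decomposition of bounded width is supplied~\cite{BV,BTV}.

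Kang, Kwon, Str{\o}mme, and Telle~\cite{KKST} showed that chordal graphs and co-comparability graphs have unbounded mim-width. They introduced \emph{sim-width}, which measures a cut by the largest induced matching of the whole graph that crosses it. Chordal graphs have sim-width at most $1$, and co-comparability graphs even have linear sim-width at most $1$. As \textsc{Minimum Dominating Set} is NP-hard on chordal graphs, the natural test problem for this parameter is \textsc{Maximum Weight Independent Set}. The first two questions of~\cite{KKST} ask whether sim-width can be approximated in XP time, and whether \textsc{Maximum Independent Set} is NP-complete at sim-width $1$.

The known results on the first question are negative. Bergougnoux, Bonnet, and Duron~\cite{BBD} proved that computing sim-width is NP-hard already when the width is bounded by a constant. Dupr\'e la Tour, Lafond, and Ndiaye~\cite{DLN} proved that recognizing sim-width $1$ and linear sim-width $1$ is NP-complete, and Bonnet~\cite{Bonnet} ruled out constant-factor approximation in polynomial time unless P${}={}$NP.

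On the second question, Bergougnoux, Korhonen, and Razgon~\cite{BKR} gave an algorithm running in time $n^{\cO(w\log^2 n)}$ on graphs of sim-width $w$, with no decomposition given. Nikabadi and Rz\k{a}\.zewski~\cite{NR} recently extended this quasi-polynomial algorithm to further problems and classes. Polynomial time is obtained in~\cite{BKR} for o-mim-width, which lies between sim-width and mim-width, provided that a decomposition is part of the input.

In this paper we give an algorithm that never computes a decomposition, but is within a polynomial of dynamic programming over the best one. For a vertex bipartition $(A,B)$, let $M_A$ be the matrix whose rows and columns are indexed by the independent subsets of $A$ and of $B$, where $M_A[I,J]=1$ if $I\cup J$ is independent and $M_A[I,J]=0$ otherwise. The \emph{independence rank} $\rho(G)$ is the minimum, over all branch-decompositions of $G$, of the largest real rank of $M_A$ over the cuts of the decomposition. Dynamic programming over neighborhood classes~\cite{BTV} stores one solution for each distinct row of $M_A$, and the rank-based approach~\cite{BCKN} stores a row basis. Thus $\rho(G)$ is a lower bound on the table size of both.

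\begin{theorem}\label{thm:main}
Let $w\ge 1$ be an integer. There is a deterministic algorithm that, given only an $n$-vertex graph $G$ of sim-width at most $w$ and integer vertex weights, outputs an independent set of maximum weight. Its running time is
\begin{enumerate}[(1)]
\item $n^{2^{\cO(w^2)}}$ if $G$ has linear sim-width at most $w$, and
\item $(n\cdot\rho(G))^{2^{\cO(w)}}$ in every case.
\end{enumerate}
\end{theorem}

Running times count arithmetic operations, and all numbers have polynomial length. Bounding the independence rank, we obtain the following.

\begin{corollary}\label{cor:main}
Let $w,t\ge 1$ be fixed integers. With no decomposition given, \textsc{Maximum Weight Independent Set} can be solved
\begin{enumerate}[(1)]
\item in time $n^{\cO(\log n)}$ on graphs of sim-width at most $w$,
\item in polynomial time on graphs of sim-width at most $w$ with no induced half graph $H_t$,
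\item in polynomial time on graphs of o-mim-width at most $w$.
\end{enumerate}
\end{corollary}

We do not prove a polynomial bound for all graphs of bounded sim-width. Theorem~\ref{thm:main} reduces this to a bound on the rank of a single cut, with no algorithmic content; see Section~\ref{sec:conclusion}. Our dependence on $w$ is also much worse than that of~\cite{BKR}.

The algorithm changes the vertex weights one at a time and maintains a list of independent sets. In each round it merges a bounded number of members of the list in all possible ways, and then discards every set that another one beats in many separate places. The decomposition appears only in the analysis. The main difficulty is that for sim-width, unlike mim-width, the vertices that an independent set blocks across a cut cannot be described by a few neighborhoods. We describe enough of them by common neighborhoods of pairs, and we show that these descriptions do not accumulate from round to round.

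Several ingredients come from earlier work. Combining two independent sets optimally by a bipartite computation is the optimized crossover of Aggarwal, Orlin, and Tai~\cite{AOT} and of Balas and Niehaus~\cite{BN}. Updating a list of solutions vertex by vertex goes back to Tsukiyama et al.~\cite{TIAS}. Our induction for linear sim-width passes to the non-neighbors of an edge, as do the bounds of Farber~\cite{Farber} and Alekseev~\cite{Alekseev} on the number of maximal independent sets. Bounding a pairwise incompatible family by a rank is standard in communication complexity~\cite{DHS}.

Section~\ref{sec:prelim} contains definitions and simple facts on branch-decompositions. In Section~\ref{sec:algorithm} we present the algorithm and bound its running time by a combinatorial parameter $\gamma_k(G)$. In Section~\ref{sec:counting} we bound this parameter and obtain Theorem~\ref{thm:main}. Corollary~\ref{cor:main} is proved in Section~\ref{sec:rank}, and Section~\ref{sec:conclusion} lists some questions.

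\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a graph with vertex set $V$, and $n=\abs{V}\ge 3$. We write $N(v)$ for the set of neighbors of $v$. For $X\subseteq V$ we let $N(X)=\bigcup_{v\in X}N(v)$; this set may intersect $X$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. An \emph{induced matching between} disjoint sets $A$ and $B$ is a matching whose edges have one end in each set and whose vertices induce no further edge in $G$. The \emph{half graph} $H_t$ has vertices $a_1,\ldots,a_t,b_1,\ldots,b_t$, and its edges are the pairs $a_ib_j$ with $i\ge j$.

\subsection{Independent sets}

Let $J$ and $J'$ be independent sets. A \emph{component of $J\sd J'$} is the vertex set of a connected component of $G[J\sd J']$. For every such component $C$, the set $J\sd C$ is independent. We say that $J$ and $J'$ are \emph{$k$-close} if $J\sd J'$ has at most $k$ components. We denote by $\gamma_k(G)$ the maximum size of a family of pairwise $k$-close independent sets. By a theorem of Chv\'atal~\cite{Chvatal}, which we do not need, $\gamma_1(G)$ is the clique number of the graph of the stable set polytope.

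For an independent set $I$, a set $S\subseteq V\setminus I$ is \emph{$I$-scattered} if $S$ is independent and no vertex of $I$ has two neighbors in $S$.

For a set $\Sigma\subseteq V\times V$, let
\[U(\Sigma)=V\setminus\bigcup_{(x,y)\in\Sigma}\bigl(N(x)\cap N(y)\bigr).\]
In particular, the pair $(x,x)$ removes $N(x)$. A \emph{$c$-niche} is a set $U(\Sigma)$ with $\abs{\Sigma}\le c$. There are at most $(n^2+1)^c$ of them.

\subsection{Width parameters}

A \emph{branch-decomposition} of $G$ is a tree $T$ whose internal nodes have degree $3$ and whose leaves are the vertices of $G$. Removing an edge of $T$ splits $V$ into two sets, which form a \emph{cut} of $T$. The decomposition is \emph{linear} if its internal nodes form a path, called the \emph{spine}.

Let $\simval(A)$ be the maximum size of an induced matching between $A$ and $V\setminus A$, and let $\irk(A)$ be the real rank of $M_A$. The \emph{sim-width} of $T$ is the maximum of $\simval(A)$ over its cuts $(A,V\setminus A)$. The \emph{(linear) sim-width} of $G$ is the minimum sim-width of a (linear) branch-decomposition. The parameter $\rho(G)$ is defined in the same way from $\irk$.

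The next lemma is the representative-set argument of~\cite{BV}, applied to two independent sets.

\begin{lemma}\label{lem:represent}
Let $I\subseteq A$ and $J\subseteq V\setminus A$ be independent sets. Then there is $R\subseteq I$ with $\abs{R}\le\simval(A)$ and $N(R)\cap J=N(I)\cap J$.
\end{lemma}
\begin{proof}
Take a minimal $R\subseteq I$ satisfying the equality. Each vertex of $R$ has a neighbor in $J$ that is adjacent to no other vertex of $R$, and these edges form an induced matching.
\end{proof}

\subsection{Pieces of a branch-decomposition}

Let $T$ be a branch-decomposition. A \emph{segment} is a subtree of $T$ that is joined to the rest of $T$ by at most two edges, its \emph{boundary edges}. Its \emph{piece} is the set of vertices of $G$ that it contains. There are at most $2n^2$ segments, and $V$ is a piece. An edge of $G$ that leaves a piece crosses the cut of a boundary edge. Hence $\simval(P)\le 2w$ for every piece $P$ if $T$ has sim-width at most $w$.

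We use the well-known fact that a family of subtrees of a tree either has $m+1$ pairwise disjoint members or can be hit by $m$ nodes.

\begin{lemma}\label{lem:partition}
Let $X$ be a set of nodes of $T$. Then $V$ can be partitioned into at most $6\abs{X}+1$ sets, each of which is a single vertex or the piece of a segment disjoint from $X$.
\end{lemma}
\begin{proof}
Root $T$, and let $X'$ be the closure of $X$ under lowest common ancestors. Then $\abs{X'}\le 2\abs{X}$, and $T-X'$ has at most $2\abs{X'}+1$ components. Each component has at most one boundary edge going up and, as $X'$ is closed, at most one going down. So it is a segment. Take the pieces of these segments and the leaves in $X'$.
\end{proof}

\begin{lemma}\label{lem:dominate}
Let $G$ have sim-width at most $w$, and let $I$ and $D$ be disjoint independent sets. If every $I$-scattered subset of $D$ has at most $q$ vertices, then there is $R\subseteq I$ with $\abs{R}\le 6wq$ and $\abs{D\setminus N(R)}\le q$.
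\end{lemma}
\begin{proof}
Let $T$ be a branch-decomposition of sim-width at most $w$. The set $D\setminus N(I)$ is $I$-scattered, so it has at most $q$ vertices. For $x\in D\cap N(I)$, let $T_x$ be the union of the paths of $T$ from $x$ to its neighbors in $I$. Vertices with pairwise disjoint subtrees form an $I$-scattered set, so some $q$ nodes hit all the subtrees $T_x$.

Each $T_x$ contains one of the at most $3q$ edges of $T$ incident with these nodes, and the cut of that edge separates $x$ from one of its neighbors in $I$. For each side $A$ of each of these cuts, apply Lemma~\ref{lem:represent} to $I\cap A$ and $D\setminus A$. The union $R$ of the resulting sets satisfies $D\cap N(I)\subseteq N(R)$.
\end{proof}

\section{An algorithm for graphs of bounded sim-width}\label{sec:algorithm}

In this section, we prove the following.

\begin{proposition}\label{prop:algorithm}
For every integer $w\ge1$ there are integers $k,c\le 2^{\cO(w)}$ and an algorithm that, given a vertex-weighted graph $G$ of sim-width at most $w$, outputs an independent set of maximum weight in time $(n\cdot\gamma_{2k}(G))^{\cO(c)}$.
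\end{proposition}

We fix the constants
\begin{gather*}
s=2w,\qquad h=2^s(2s+3),\qquad q=2h,\qquad \kappa=q(q+1),\\
k=s+q,\qquad \ell=6\kappa+19,\qquad c=\kappa+q+s\ell^2+6wq\ell.
\end{gather*}

\subsection{The algorithm}

Let $v_1,\ldots,v_n$ be an arbitrary ordering of $V$, and let $\mu(v_i)$ be the weight of $v_i$. For $0\le t\le n$, define
\[\omega_t(v_i)=\begin{cases}2^n\mu(v_i)+2^{i-1}&\text{if }i\le t,\\ -2^n+2^{i-1}&\text{if }i>t.\end{cases}\]
Distinct vertex sets have distinct $\omega_t$-weights, because these differ modulo $2^n$. So every $X\subseteq V$ has a unique independent subset $\opt_t(X)$ of maximum $\omega_t$-weight. All values of $\omega_0$ are negative, $\omega_{t-1}$ and $\omega_t$ agree outside $v_t$, and $\opt_n(V)$ has maximum $\mu$-weight.

Let $\cL_0=\{\emptyset\}$. For $t=1,\ldots,n$, we compute a list $\cL_t$ of independent sets in two steps.
\begin{enumerate}
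\item \emph{Merging.} Consider every sequence $J_1,\ldots,J_m$ of at most $c$ members of $\cL_{t-1}$, with repetitions allowed, every $c$-niche $U'$, and all sets $X'\subseteq X\subseteq V$ with $\abs{X}\le c$. Let $B_0=\emptyset$ and
\[B_i=\opt_t\bigl(B_{i-1}\cup((J_i\cap U')\setminus X)\bigr)\qquad\text{for }i=1,\ldots,m.\]
If $B_m\cup X'$ is independent, call it a \emph{candidate}.
\item \emph{Pruning.} A candidate $J$ \emph{survives} in a $c$-niche $U\supseteq J$ if for every candidate $J'\subseteq U$, at most $k$ components $C$ of $J\sd J'$ satisfy $\omega_t(J'\cap C)>\omega_t(J\cap C)$. Let $\cL_t$ consist of the candidates that survive in at least one $c$-niche.
\end{enumerate}
The output is the member of $\cL_n$ of maximum $\omega_n$-weight.

Each $B_i$ is an optimal independent set of a bipartite graph, and can be found by a minimum cut computation. If $J$ and $J'$ survive in the same niche, then they are $2k$-close, since one of them is heavier on each component. Thus $\abs{\cL_t}\le (n^2+1)^c\gamma_{2k}(G)$, and the running time is as stated. It remains to prove that $\opt_n(V)\in\cL_n$.

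\subsection{Tasks and their completions}

For the analysis, fix a branch-decomposition $T$ of sim-width at most $w$. Every piece $P$ has $\simval(P)\le s$. A \emph{task} is a triple $(P,K,Z)$ such that
\begin{itemize}
\item $P$ is a piece and $K,Z\subseteq V\setminus P$,
\item $\abs{K}\le\kappa$ and $Z$ is independent,
\item $G[K\cup Z]$ is $(q+1)$-colorable.
\end{itemize}
Its \emph{solution in round $t$} is $\opt_t(P\setminus N(K\cup Z))$. Ordinary dynamic programming would need only the tasks with $K=\emptyset$.

We will show that every solution in round $t$ is contained in a member of $\cL_t$. To this end we extend the solution to the whole graph so that it survives in a suitable niche. The extension gives rise to new tasks, which is the reason for allowing $K\neq\emptyset$. The following lemma builds the niche. Inside $P$ the niche removes the neighbors of an independent set $Y$, up to a remainder with no large scattered subset. Outside $P$ it acts like the removal of a few neighborhoods.

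\begin{lemma}\label{lem:compress}
Let $P$ be a piece, let $I\subseteq P$ and $Y\subseteq V\setminus P$ be such that $I\cup Y$ is independent, and let $I\subseteq U_0\subseteq V$. Then there are $\Sigma\subseteq V\times V$, $Q\subseteq Y\cup U_0$, and $R\subseteq U_0$, with $\abs{\Sigma}\le h$ and $\abs{Q}+\abs{R}\le h$, such that $U=U_0\cap U(\Sigma)$ satisfies the following.
\begin{enumerate}[(a)]
\item $I\subseteq U$ and $U\cap N(Q)=\emptyset$.
\item $U\setminus(P\cup N(I))=U_0\setminus(P\cup N(I\cup Q\cup R))$.
\item Every $I$-scattered subset of $U\cap P\cap N(Y)$ has at most $h$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $(\Sigma,Q,R)$ a \emph{reduction from $U_0$ to $U$} if $Q\subseteq Y\cup U_0$, $R\subseteq U_0$, $U=U_0\cap U(\Sigma)$, and (a) and (b) hold. Its \emph{size} is $\max(\abs{\Sigma},\abs{Q}+\abs{R})$. Three empty sets form a reduction from $U_0$ to itself. A reduction from $U_0$ to $U_1$ and a reduction from $U_1$ to $U_2$ combine, by taking unions, into a reduction from $U_0$ to $U_2$.

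Let $h_r=(2^r-1)(2s+3)$. We prove the following statement by induction on $r$. The lemma is the case $r=s$, $Y'=Y$, and $D=P\cap N(Y)$.
\begin{quote}
Let $Y'\subseteq Y$ and $D\subseteq P\cap N(Y')$, and suppose that there is no induced matching of size $r+1$ between $D$ and $Y'$. Then for every $U_0\supseteq I$ there is a reduction of size at most $h_r$ from $U_0$ to some $U$ such that every $I$-scattered subset of $U\cap D$ has at most $h_r$ vertices.
\end{quote}
If $r=0$, then $D=\emptyset$ and the empty reduction works. Let $r\ge1$. We may assume that $U_0\cap D$ has an $I$-scattered subset of size $s+1$, as otherwise the empty reduction works again. Order $U_0\cap D$ by non-decreasing number of neighbors in $Y'$. Let $D_0$ be the shortest initial part that contains an $I$-scattered set $S$ of size $s+1$. Then $D_0$ contains no larger $I$-scattered set.

Choose a maximal independent set $\{u_1,\ldots,u_j\}\subseteq U_0\setminus(P\cup N(I))$ subject to the condition that each $u_i$ has exactly one neighbor in $S$ and that these neighbors are distinct. This gives an induced matching between $P$ and $V\setminus P$, so $j\le s$. Hence some $v\in S$ is adjacent to no $u_i$. Let $v'\in S\setminus\{v\}$, and let $z,z'\in Y'$ be neighbors of $v$ and $v'$, respectively. Put
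\[Q_0=\{u_1,\ldots,u_j,z,z'\},\qquad
\Sigma_0=\{(x,x):x\in Q_0\}\cup\{(v,x):x\in S\setminus\{v\}\},\]
and $U_1=U_0\cap U(\Sigma_0)$.

We check that $(\Sigma_0,Q_0,\{v\})$, which has size at most $2s+3$, is a reduction from $U_0$ to $U_1$. A vertex of $I$ has no neighbor in $Q_0$ and at most one in $S$, and (a) follows. Every pair in $\Sigma_0$ contains a vertex of $Q_0\cup\{v\}$, so the right side of (b) is contained in the left side. Conversely, let $x\in U_1\setminus(P\cup N(I))$. Then $x$ has no neighbor in $Q_0$. If $x$ were adjacent to $v$, then $v$ would be its only neighbor in $S$, and we could add $x$ to $\{u_1,\ldots,u_j\}$. So (b) holds.

A vertex of $(U_1\cap D)\setminus D_0$ is adjacent to neither $z$ nor $z'$, and to at most one of $v$ and $v'$. Let $D_1$ consist of those not adjacent to $v$, and let $D_2$ consist of those not adjacent to $v'$. Let $Y_1=Y'\setminus N(v)$ and $Y_2=Y'\setminus N(v')$.

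A vertex of $D_1$ has at least as many neighbors in $Y'$ as $v$ has, and it misses the neighbor $z$ of $v$. So it has a neighbor in $Y_1$. Moreover, $\{v,z\}$ is anticomplete to $D_1\cup Y_1$, and therefore there is no induced matching of size $r$ between $D_1$ and $Y_1$. The same holds for $D_2$ and $Y_2$.

Apply the induction hypothesis to $(Y_1,D_1)$ to reduce $U_1$ to some $U_2$, and then to $(Y_2,D_2)$ to reduce $U_2$ to some $U$. The combined reduction has size at most $2s+3+2h_{r-1}=h_r$. Since $U\cap D\subseteq D_0\cup(U_2\cap D_1)\cup(U\cap D_2)$, its $I$-scattered subsets have at most $s+1+2h_{r-1}\le h_r$ vertices.
\end{proof}

We now extend the solution of a task. We apply Lemma~\ref{lem:compress} to $Z$ and to just one color class of $K$. This keeps both the size and the chromatic number of the new set $K'$ under control.

\begin{lemma}\label{lem:complete}
Let $I$ be the solution of a task $(P,K,Z)$ in round $t$. Then there are a $(\kappa+q)$-niche $U\supseteq I$ and a set $K'\subseteq V$ such that, for the independent set
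\[J=I\cup\opt_t\bigl(U\setminus(P\cup N(I))\bigr),\]
the following hold.
\begin{enumerate}[(1)]
\item $U\setminus(P\cup N(I))=V\setminus(P\cup N(I\cup K'))$.
\item Every $I$-scattered subset of $U\cap P\cap N(K\cup Z)$ has at most $q$ vertices.
\item $\abs{K'}\le\kappa$, and $G[K'\cup J]$ is $(q+1)$-colorable.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a $(q+1)$-coloring of $G[K\cup Z]$, and let $Y$ be a largest monochromatic subset of $K$. Let $U_0=V\setminus N(K\setminus Y)$, which contains $I$. Apply Lemma~\ref{lem:compress} to $Y$ and $U_0$, and then to $Z$ and the set obtained from the first application. Let $U$ be the final set, and let $Q$ and $R$ be the unions of the corresponding sets from the two applications. Then $U$ is a $(\kappa+q)$-niche, $\abs{Q}+\abs{R}\le q$, and (2) holds. Property (1) holds for $K'=(K\setminus Y)\cup Q\cup R$, and
\[\abs{K'}\le\frac{q}{q+1}\,\kappa+q=\kappa.\]

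We color $G[K'\cup J]$ in three stages. First, the vertices of $K'\cap(K\cup Z)$ keep their colors. Second, every other vertex of $K'$ lies in $U_0$, so its neighbors in $K'$ belong to $Q\cup R$, and we color these vertices greedily. Third, a vertex of $J\setminus K'$ lies in $U$, so its neighbors in $K'\cup J$ belong to $R$, and we color these vertices greedily too. In both greedy stages a vertex has at most $q$ colored neighbors, so $q+1$ colors suffice.
\end{proof}

\subsection{Correctness}

\begin{proof}[Proof of Proposition~\ref{prop:algorithm}]
We show by induction on $t$ that the solution of every task in round $t$ is contained in a member of $\cL_t$. For $t=0$ all solutions are empty. Let $t\ge1$, and let $I$ be the solution of a task $(P,K,Z)$ in round $t$. Take $U$, $K'$, and $J$ from Lemma~\ref{lem:complete}, and let $D=U\cap P\cap N(K\cup Z)$. Note that $D\cap J=\emptyset$. We prove that $J\in\cL_t$.

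\begin{claim}\label{claim:candidate}
The set $J$ is a candidate in round $t$.
\end{claim}
\begin{clproof}
Apply Lemma~\ref{lem:partition} to the leaves in $K'\cup\{v_t\}$ together with one end of each boundary edge of the segment of $P$. These are at most $\kappa+3$ nodes. We obtain a partition of $V$ into a set $X_0$ and pieces $P_1,\ldots,P_m$ with $\abs{X_0}+m\le\ell$. Each $P_i$ avoids $K'\cup\{v_t\}$, and is either contained in $P$ or disjoint from $P$. Define
\[(K_i,Z_i)=\begin{cases}(K,\ Z\cup(I\setminus P_i))&\text{if }P_i\subseteq P,\\ (K',\ J\setminus P_i)&\text{otherwise.}\end{cases}\]
Then $(P_i,K_i,Z_i)$ is a task. In the first case this holds because $I$ is anticomplete to $K\cup Z$, and in the second case by Lemma~\ref{lem:complete}(3). Furthermore,
\begin{equation}\label{eq:piece}
J\cap P_i=\opt_t\bigl(P_i\setminus N(K_i\cup Z_i)\bigr).
\end{equation}
Indeed, $J\cap P_i$ is feasible for the right side. Replacing it by a heavier feasible set would contradict the optimality of $I$ in the first case, and by Lemma~\ref{lem:complete}(1) the optimality of $J\setminus P$ in the second. Since $v_t\notin P_i$, the set $J\cap P_i$ is also the solution of this task in round $t-1$. So it is contained in some $J_i\in\cL_{t-1}$.

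We choose a set $\sigma\subseteq J$ as follows. For all $i$ and $j$, Lemma~\ref{lem:represent} gives at most $s$ vertices of $J\setminus P_i$ whose neighborhoods cover $J_j\cap P_i\cap N(J\setminus P_i)$. For every $j$, Lemmas~\ref{lem:dominate} and~\ref{lem:complete}(2) give at most $6wq$ vertices of $I$ whose neighborhoods cover all but at most $q$ vertices of $J_j\cap D$. Let $\sigma$ be the union of all these sets. Put
\[U'=U\setminus N(\sigma),\qquad X=X_0\cup\bigcup_{j}(J_j\cap D\cap U'),\qquad W=\bigcup_j\bigl((J_j\cap U')\setminus X\bigr).\]
Then $U'$ is a $c$-niche containing $J$, and $\abs{X}\le\ell+q\ell\le c$. Also $J\cap X=J\cap X_0$, so $J\cap P_i\subseteq(J_i\cap U')\setminus X$.

Let $x\in W$. Then $x$ lies in some $P_i$, and by the choice of $\sigma$ it has no neighbor in $J\setminus P_i$. If $P_i\subseteq P$, then $x\notin N(K\cup Z)$ because $W\cap D=\emptyset$. Otherwise $x\in U\setminus(P\cup N(I))$, and $x\notin N(K')$ by Lemma~\ref{lem:complete}(1). In both cases $x\notin N(K_i\cup Z_i)$. Hence \eqref{eq:piece} gives $J\cap P_i=\opt_t(W\cap P_i)$ for every $i$.

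Consider the merging step for $J_1,\ldots,J_m$, $U'$, $X$, and $X'=J\cap X$. We show by induction on $i$ that $B_i\cap P_j=J\cap P_j$ for all $j\le i$. The set $B_{i-1}\cup((J_i\cap U')\setminus X)$ is a subset of $W$ that contains $J\cap P_j$. No vertex of $W\setminus P_j$ has a neighbor in $J\cap P_j$, so $(B_i\setminus P_j)\cup(J\cap P_j)$ is an independent subset of it. This subset is at least as heavy as $B_i$, and so it equals $B_i$. It follows that $B_m=J\setminus X_0$, and $B_m\cup X'=J$.
\end{clproof}

\begin{claim}\label{claim:survive}
The set $J$ survives in $U$.
\end{claim}
\begin{clproof}
Let $J'\subseteq U$ be independent, and consider the components $C$ of $J\sd J'$ on which $J'$ is heavier. For each of them, $J\sd C$ is an independent subset of $U$ that is heavier than $J$.

No such component is disjoint from $P$, by the optimality of $J\setminus P$. Each one that meets both $P$ and $V\setminus P$ contains an edge between these sets. These edges form an induced matching, so there are at most $s$ such components.

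If $C\subseteq P$, then by the optimality of $I$ the set $C\cap J'$ contains a vertex of $D$. Choose one for each such $C$. The chosen vertices are pairwise non-adjacent, and the neighbors in $I$ of each of them lie in its own component. So they form an $I$-scattered subset of $D$, and there are at most $q$ of them. In total there are at most $s+q=k$ components.
\end{clproof}

By the two claims $J\in\cL_t$, which completes the induction. For $t=n$ and the task $(V,\emptyset,\emptyset)$ we have $J=I=\opt_n(V)$. Thus the algorithm outputs $\opt_n(V)$.
\end{proof}

\section{Families of pairwise close independent sets}\label{sec:counting}

We prove the following two bounds. Together with Proposition~\ref{prop:algorithm}, they imply Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:rank}
For every graph $G$ and every $k\ge1$, we have $\gamma_k(G)\le(n\cdot\rho(G))^{\cO(k^3)}$.
\end{proposition}

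\begin{proposition}\label{prop:linear}
Let $k,w\ge1$. If $G$ has linear sim-width at most $w$, then $\gamma_k(G)\le n^{(k+w)^{\cO(w)}}$.
\end{proposition}

Let $\cF$ be a family of subsets of $V$. The \emph{trace} of $S\in\cF$ on $X\subseteq V$ is $S\cap X$. We say that $\cF$ is \emph{injective on $X$} if its members have distinct traces on $X$. A set $X$ is \emph{$\tau$-rare} for $S$ in $\cF$ if at most $\abs{\cF}/\tau$ members of $\cF$ have the same trace on $X$ as $S$. For a fixed $X$, the members for which $X$ is not $\tau$-rare have at most $\tau$ different traces on $X$.

\begin{lemma}\label{lem:split}
Let $T$ be a branch-decomposition of $G$, let $g,m\ge1$ be integers, and let $\cF$ be a family of at least $(ng)^{49m^2}$ subsets of $V$. Then there are $m$ pairwise disjoint segments and a subfamily of size $g$ that is injective on each of their pieces.
\end{lemma}
\begin{proof}
Let $\tau=2mg(2n^2)^m$, so that $\tau\le gn^{4m}$. Call $S\in\cF$ \emph{good} if there are $m$ pairwise disjoint segments whose pieces are $\tau$-rare for $S$.

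If $S$ is not good, then $m-1$ nodes hit all segments whose pieces are $\tau$-rare for $S$. By Lemma~\ref{lem:partition}, $V$ has a partition into at most $6m$ parts, each of which is a single vertex or a piece that is not $\tau$-rare for $S$. The set $S$ is determined by these parts and its traces on them. There are at most $2n^2\tau+2n<(ng)^{8m}$ choices for a part together with a trace. So at most $(ng)^{48m^2}\le\abs{\cF}/2$ members are not good.

Therefore at least $\abs{\cF}/(2(2n^2)^m)=mg\abs{\cF}/\tau$ members are good with the same $m$ segments. Each of them agrees with at most $m\abs{\cF}/\tau$ members on at least one of the $m$ pieces. So we can greedily select $g$ of them that pairwise differ on every one of these pieces.
\end{proof}

\subsection{Bounded independence rank}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Let $T$ be a branch-decomposition attaining $\rho=\rho(G)$. Let $m=k+1$ and $g=\rho^{4m}+1$. We show that every family of at least $(ng)^{49m^2}$ independent sets has two members that are not $k$-close.

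Lemma~\ref{lem:split} gives disjoint pieces $P_1,\ldots,P_m$ and a subfamily $\cG$ of size $g$ that is injective on each of them. For $S,S'\in\cG$, let
\[M[S,S']=\prod_{(A,B)}M_A[S\cap A,S'\cap B]\cdot M_A[S'\cap A,S\cap B],\]
where the product ranges over the cuts of the at most $2m$ boundary edges of the segments. Rank is submultiplicative under entrywise products, so $M$ has rank at most $\rho^{4m}<g$. Its diagonal entries are $1$. Hence $M[S,S']\neq0$ for some $S\neq S'$.

No edge of $G[S\cup S']$ crosses one of these cuts, so no such edge leaves a piece $P_i$. As $S$ and $S'$ differ on every $P_i$, each $P_i$ contains a component of $S\sd S'$.
\end{proof}

\subsection{Bounded linear sim-width}

Let $T$ be a linear branch-decomposition of sim-width at most $w$, and order $V$ along its spine. Then $\simval(A)\le w$ for every prefix $A$ of this order, and $\simval(W)\le2w$ for every interval $W$. By a \emph{prefix cut} we mean a bipartition of $V$ into a prefix and its complement.

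The proof has two stages. We first find consecutive intervals between which a large subfamily has no edges. We then separate most of these intervals from the rest of the graph.

\begin{lemma}\label{lem:windows}
For all integers $j\ge0$ and $m\ge1$ there is an integer $e(j,m)\le(2m)^{\cO(j+1)}$ with the following property. Let $g\ge1$, let $W$ be an interval, and let $\cF$ be a family of at least $(ng)^{e(j,m)}$ independent sets that is injective on $W$. Suppose that no induced matching of size $j+1$ with all vertices in $W\cap\bigcup\cF$ crosses a prefix cut. Then there are consecutive intervals $Z_1,\ldots,Z_m\subseteq W$ and a subfamily $\cG$ of size $g$ such that
\begin{itemize}
\item $\cG$ is injective on every $Z_i$, and
\item the sets $Z_i\cap\bigcup\cG$ are pairwise anticomplete.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $j$. Let $e'=e(j-1,m)$ if $j\ge1$, and $e'=0$ otherwise. Put
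\[\tau=2mn^3(ng)^{e'}\qquad\text{and}\qquad g_1=2g(2n\tau)^m.\]
We can choose $e(j,m)=\cO(m^3(e'+m))$ so that $(ng)^{e(j,m)}\ge(ng_1)^{49m^2}$ for all $n$ and $g$. This recurrence gives the stated bound on $e(j,m)$.

Apply Lemma~\ref{lem:split}, with $g_1$ in place of $g$, to the traces of $\cF$ on $W$. Let $\cH\subseteq\cF$ be the corresponding subfamily of size $g_1$. Since $g_1\ge3$, each of the $m$ pieces has at least two vertices, so its segment contains a subpath of the spine. The leaves attached to these subpaths form disjoint intervals containing the pieces. Intersect these intervals with $W$, and enlarge them to consecutive intervals $Z_1,\ldots,Z_m$ that partition $W$. Then $\cH$ is injective on each $Z_i$. If $j=0$, then $W\cap\bigcup\cF$ is independent, and any $g$ members of $\cH$ will do. So let $j\ge1$.

For $S\in\cH$, let $W_i(S)$ be the shortest non-empty suffix of $Z_i$ that is $\tau$-rare for $S$ in $\cH$. It exists because $\cH$ is injective on $Z_i$ and $\abs{\cH}\ge\tau$. Removing its first vertex leaves a set that is empty or not $\tau$-rare for $S$. So the pair $(W_i(S),S\cap W_i(S))$ takes at most $2n\tau$ values. Partition $\cH$ into classes according to these pairs for $i=1,\ldots,m$. There are at most $(2n\tau)^m$ classes, so at least half of the members lie in classes of size at least $g$. We call these classes \emph{large}.

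If some large class $\cG$ has pairwise anticomplete sets $Z_i\cap\bigcup\cG$, then we are done. Otherwise, for every large class, its union contains an edge $ab$ with $a\in Z_i$ and $b\in Z_{i'}$ for some $i<i'$. Let $W'$ be the common value of $W_i(S)$ in this class. All members of the class have the same trace on $W'$. Since $a$ and $b$ each belong to some member, neither has a neighbor in this trace. In particular $a\notin W'$. Thus $a$ precedes $W'$ and $b$ follows it.

There are at most $mn^3$ possible triples $(W',a,b)$, so at least $\abs{\cH}/(2mn^3)$ members lie in large classes with the same triple. The set $W'$ is $\tau$-rare for all of them. Hence they have at least $\tau/(2mn^3)=(ng)^{e'}$ different traces on $W'$. Let $\cF'$ contain one of these members for each trace.

The set $W'\cap\bigcup\cF'$ is anticomplete to $\{a,b\}$, and every prefix cut that splits $W'$ separates $a$ from $b$. So an induced matching of size $j$ in $W'\cap\bigcup\cF'$ that crosses a prefix cut could be extended by $ab$, contrary to the assumption. The induction hypothesis therefore applies to $W'$ and $\cF'$, and gives the required intervals and subfamily.
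\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $m=k+1+2w$ and $g=2^m(n+1)^{2w}+1$. We show that every family of at least $(ng)^{e(w,m)}$ independent sets has two members that are not $k$-close.

Apply Lemma~\ref{lem:windows} with $W=V$ and $j=w$ to obtain $Z_1,\ldots,Z_m$ and $\cG$. Let $Y_i=Z_i\cap\bigcup\cG$, and let $Z=Z_1\cup\cdots\cup Z_m$. Since $Z$ is an interval, $\simval(Z)\le2w$.

\begin{claim}\label{claim:far}
For every $S\in\cG$ there are $R\subseteq S$ and $E\subseteq\{1,\ldots,m\}$, both of size at most $2w$, such that $Y_i\cap N(S\setminus Z)\subseteq N(R)$ for all $i\notin E$.
\end{claim}
\begin{clproof}
Start with $J=S\setminus Z$, $D=(Y_1\cup\cdots\cup Y_m)\cap N(J)$, and $R=E=\emptyset$. While $D\neq\emptyset$, do the following. Choose $a\in D$ with the fewest neighbors in $J$, say $a\in Y_i$, and choose a neighbor $b\in J$ of $a$. Add $b$ to $R$ and $i$ to $E$. Remove $Y_i\cup N(b)$ from $D$, and remove $N(a)$ from $J$.

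A vertex that remains in $D$ had at least as many neighbors in $J$ as $a$ had, and it is not adjacent to $b$. So it still has a neighbor in $J$, and the process is well defined. The chosen vertices $a$ lie in different sets $Y_i$, so they are pairwise non-adjacent. The chosen vertices $b$ lie in $S$. By the two removals, no $a$ is adjacent to the vertex $b$ of another step. Hence the edges $ab$ form an induced matching between $Z$ and $V\setminus Z$, and there are at most $2w$ steps. At the end $D=\emptyset$, which gives the required inclusion.
\end{clproof}

By the choice of $g$, two distinct members $S,S'\in\cG$ have the same pair $(R,E)$. Let $i\notin E$. A vertex of $S'\cap Z_i$ has no neighbor in $R$, as $R\subseteq S'$. So it has no neighbor in $S\setminus Z$. Symmetrically, a vertex of $S\cap Z_i$ has no neighbor in $S'\setminus Z$. Since the sets $Y_1,\ldots,Y_m$ are pairwise anticomplete, no edge of $G[S\cup S']$ leaves $Z_i$. As $S$ and $S'$ differ on $Z_i$, this interval contains a component of $S\sd S'$. There are at least $m-2w=k+1$ such indices $i$.
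\end{proof}

\section{Upper bounds on the independence rank}\label{sec:rank}

We now bound the rank of a single cut.

\begin{proposition}\label{prop:cut}
Let $(A,B)$ be a vertex bipartition of $G$ with $\simval(A)\le w$.
\begin{enumerate}[(1)]
\item We have $\irk(A)\le(n+1)^{w\log_2(n+1)}$.
\item If $G$ has no induced subgraph isomorphic to $H_t$, then $\irk(A)\le(n^2+1)^{d}$, where $d=\binom{w+t-1}{w}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We argue as in the linear-algebraic proof of the Sauer--Shelah lemma. Write $y_I$ for the row of $M_A$ indexed by $I$. If $I_1\cup I_2$ is independent, then $y_{I_1\cup I_2}$ is the entrywise product of $y_{I_1}$ and $y_{I_2}$.

Fix an independent set $I\subseteq A$. By Lemma~\ref{lem:represent}, the set $N(J)\cap I$ takes at most $(n+1)^w$ values as $J$ ranges over the independent subsets of $B$. So the rows indexed by subsets of $I$ span a space of dimension at most $(n+1)^w$. If $2^{\abs{I}}>(n+1)^w$, then these rows satisfy a non-trivial linear relation. Let $I'$ be an inclusion-wise maximal set with a non-zero coefficient in it. Multiplying the relation entrywise by $y_{I\setminus I'}$ expresses $y_I$ in terms of rows indexed by proper subsets of $I$. Hence the rows $y_I$ with $\abs{I}\le w\log_2(n+1)$ span the row space.

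(2) Fix an ordering of $V$. For independent sets $I\subseteq A$ and $J\subseteq B$, call an edge $ab$ with $a\in I$ and $b\in J$ a \emph{key edge} if $a$ is the first neighbor of $b$ in $I$ and $b$ is the first neighbor of $a$ in $J$. Let $r(I,J)$ be the number of key edges. For a fixed edge $ab$, being a key edge is the conjunction of a condition on $I$ and a condition on $J$. So the matrix $(r(I,J))$ has rank at most $n^2$.

If there is an edge between $I$ and $J$, then the first vertex of $I\cap N(J)$ and its first neighbor in $J$ form a key edge. So $r(I,J)=0$ exactly when $I\cup J$ is independent.

The key edges form a matching $a_1b_1,\ldots,a_rb_r$, where we may assume $a_1<\cdots<a_r$. For $i<j$, the vertex $a_i$ is not adjacent to $b_j$. Color the pair $i<j$ according to whether $a_j$ is adjacent to $b_i$. If $r\ge d$, then by the Erd\H{o}s--Szekeres bound on Ramsey numbers we obtain an induced matching of size $w+1$ between $A$ and $B$, or an induced $H_t$. Thus $r(I,J)<d$, and
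\[M_A[I,J]=\prod_{i=1}^{d}\Bigl(1-\frac{r(I,J)}{i}\Bigr).\]
This is an entrywise product of $d$ matrices of rank at most $n^2+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (1) and (2) follow from Theorem~\ref{thm:main}(2) and Proposition~\ref{prop:cut}.

For (3), recall the definition from~\cite{BKR}. A graph has o-mim-width at most $w$ if it has a branch-decomposition in which every cut has a side $A$ with the following property: after the edges inside $V\setminus A$ are deleted, every induced matching between $A$ and $V\setminus A$ has size at most $w$. Such a decomposition has sim-width at most $w$. As shown in~\cite{BKR}, by the argument of Lemma~\ref{lem:represent}, every independent subset of $A$ has the same neighbors in $V\setminus A$ as one of its subsets of size at most $w$. So $M_A$ has at most $(n+1)^w$ distinct rows, and $\rho(G)\le(n+1)^w$.
\end{proof}

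\section{Concluding remarks}\label{sec:conclusion}

We showed that \textsc{Maximum Weight Independent Set} can be solved in polynomial time on graphs of bounded linear sim-width from the graph alone, although recognizing these graphs is NP-complete. On graphs of bounded sim-width, the same algorithm runs in time polynomial in $n$ and the independence rank. A positive answer to the following question, which we have not proved here, would therefore make it polynomial on every class of bounded sim-width.

\begin{QUE}
Is there a function $f$ such that $\irk(A)\le n^{f(w)}$ whenever $\simval(A)\le w$?
\end{QUE}

It would in fact be enough to extend Proposition~\ref{prop:linear} to arbitrary branch-decompositions. Our proof uses linearity in Lemma~\ref{lem:windows}, where a single edge crosses all cuts inside an interval.

The exponents in Theorem~\ref{thm:main} are at least exponential in $w$, because the induction in Lemma~\ref{lem:compress} branches into two cases.

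\begin{QUE}
Can \textsc{Maximum Weight Independent Set} be solved in time $n^{w^{\cO(1)}}$ on graphs of linear sim-width at most $w$ when no decomposition is given?
\end{QUE}

Finally, the pruning step discards solutions by comparing weights, so it does not apply to counting.

\begin{QUE}
Can the independent sets of a graph $G$ of bounded sim-width be counted in time polynomial in $n$ and $\rho(G)$ when no decomposition is given?
\end{QUE}

\end{document}
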